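\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}

\newcommand{\GQ}{\operatorname{GQ}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{\bf On the classification of graphs with\\ complete multipartite $\mu$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{abstract}
\noindent
Let $\Gamma$ denote a connected graph in which every $\mu$-graph is the complete multipartite graph $K_{t\times n}$, where $t\geq 2$ and $n\geq 3$.
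Juri\v{s}i\'{c}, Munemasa, and Tagami showed that $t\leq 4$ if the triple intersection number $\gamma(\Gamma)$ exists, and they settled the case $t=4$.
We prove that, for all $t$ and $n$ together, there are exactly seven such graphs with $\gamma(\Gamma)\geq 2$.
They are three strongly regular graphs and four tight distance-regular graphs, one of which is the Patterson graph of the sporadic Suzuki group.
We assume neither distance-regularity nor any symmetry.
The main step attaches a code of minimum distance at least five to a maximal clique; for the Patterson graph this is the ternary Golay code.
As an application, we determine the amply regular graphs that are locally the point graph of a partial geometry with at least three lines on a point and attain the natural lower bound on $c_2$.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $\Gamma$ denote a finite connected graph with diameter at least two.
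A \emph{$\mu$-graph} of $\Gamma$ is the subgraph induced on the common neighbors of two vertices at distance two.
For many of the known tight distance-regular graphs \cite{JKT}, every $\mu$-graph is a complete multipartite graph $K_{t\times n}$ with $t$ parts of size $n$.
The Johnson graphs $J(2D,D)$, the halved $2D$-cubes, and the Gosset graph are examples with $n=2$.
Table \ref{table} lists four examples with $n\geq 3$, together with three strongly regular graphs that occur as their iterated local graphs; see Example \ref{ex:seven}.

\begin{table}[ht]
\centering
\begin{tabular}{lrcll}
\hline
graph & vertices & $(t,n)$ & intersection array & local graph\\
\hline
$\Sigma_{36}$ & $36$ & $(2,3)$ & $\{15,8;1,6\}$ & $\GQ(2,2)$\\
$3.O_6^-(3)$ & $378$ & $(2,3)$ & $\{45,32,12,1;1,6,32,45\}$ & $\GQ(4,2)$\\
$\Sigma_{176}$ & $176$ & $(2,4)$ & $\{40,27;1,8\}$ & $\GQ(3,3)$\\
Patterson & $22880$ & $(2,4)$ & $\{280,243,144,10;1,8,90,280\}$ & $\GQ(9,3)$\\
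$\Sigma_{117}$ & $117$ & $(3,3)$ & $\{36,20;1,9\}$ & $\Sigma_{36}$\\
Meixner2 & $2688$ & $(3,4)$ & $\{176,135,36,1;1,12,135,176\}$ & $\Sigma_{176}$\\
$3.O_7(3)$ & $1134$ & $(4,3)$ & $\{117,80,24,1;1,12,80,117\}$ & $\Sigma_{117}$\\
\hline
\end{tabular}
\caption{Seven graphs whose $\mu$-graphs are $K_{t\times n}$.}\label{table}
\end{table}

\noindent
Juri\v{s}i\'{c} and Koolen proposed to study the $1$-homogeneous graphs with complete multipartite $\mu$-graphs, and their classification is singled out as an important problem in \cite[Section 1]{KAGL}.
They treated $n=1$ in \cite{JK00}, $n=2$ in \cite{JK03}, and the antipodal tight graphs of diameter four in \cite{JK07,JK11}.
Juri\v{s}i\'{c}, Munemasa, and Tagami \cite{JMT} took up the problem in a purely local form.
For adjacent vertices $x,y$ and a vertex $z$ at distance two from both, let $\gamma(x,y,z)$ be the number of their common neighbors.
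If such triples occur and this number is constant, we denote it by $\gamma(\Gamma)$ and say that \emph{$\gamma(\Gamma)$ exists}.
For $t\geq 2$, they proved that $\gamma(\Gamma)\geq 2$ implies $\gamma(\Gamma)=t$.
For $n\geq 3$, they proved that the existence of $\gamma(\Gamma)$ implies $t\leq 4$, with equality only for $3.O_7(3)$.

\smallskip
\noindent
The cases $t=2$ and $t=3$ were left open.
The case $t=2$ leads to extended generalized quadrangles \cite{CHP}, and the difficulty is that the quadrangle is not known in advance.
Results are available for particular quadrangles \cite{BH,Pas} and for the intersection array of the Patterson graph \cite{BJK}.
For strongly regular graphs, Kazarina and Makhnev \cite{KM} reduced the problem to a short list of parameters.
To our knowledge, no bound on $n$ was known in general.

\smallskip
In the present paper, we settle both cases.
We need only the following weak form of the condition $\gamma(\Gamma)=t$:
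\begin{equation}\label{eq:star}
	\gamma(x,y,z)\in\{0,t\} \quad \text{whenever $\gamma(x,y,z)$ is defined.}
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $t\geq 2$ and $n\geq 3$.
Let $\Gamma$ be a connected graph with diameter at least two.
Then the following {\rm(i)} and {\rm(ii)} are equivalent.
\begin{enumerate}[\normalfont(i)]
	\item Every $\mu$-graph of $\Gamma$ is isomorphic to $K_{t\times n}$, and \eqref{eq:star} holds.
	\item $\Gamma$ is $K_{(t+1)\times n}$ or a graph listed with the pair $(t,n)$ in Table \ref{table}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:gamma}
Let $t\geq 2$ and $n\geq 3$.
Let $\Gamma$ be a connected graph in which every $\mu$-graph is isomorphic to $K_{t\times n}$, and assume that $\gamma(\Gamma)$ exists.
If $\gamma(\Gamma)\geq 2$, and in particular if $t\geq 3$, then $\Gamma$ is one of the seven graphs in Table \ref{table}.
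\end{corollary}

\noindent
Theorem \ref{thm:main} also bears on the work of Koolen, Lee, Li, Li, Liang, and Tan \cite{KLLLLT}.
They considered distance-regular graphs for which $\gamma(\Gamma)$ exists and whose local graphs are block graphs of orthogonal arrays or Steiner systems with smallest eigenvalue $-m\leq -3$.
They excluded $c_2=m^2$ and $c_2=m(m+1)$, respectively, and deduced a conjecture of Juri\v{s}i\'{c} and Vidali on tight graphs.
These block graphs are the point graphs of the partial geometries $\operatorname{pg}(s,m-1,\alpha)$ with $\alpha=m-1$ and $\alpha=m$.
We obtain a result for all partial geometries, without distance-regularity and without any hypothesis on $\gamma(\Gamma)$.

\begin{theorem}\label{thm:pg}
Let $m\geq 3$ and $1\leq\alpha<s$.
Let $\Gamma$ be a connected amply regular graph with parameters $(v,k,a_1,c_2)$ that is locally the point graph of a partial geometry $\operatorname{pg}(s,m-1,\alpha)$.
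Then $c_2\geq m(\alpha+1)$.
Equality holds if and only if $\Gamma$ is $\Sigma_{36}$, $3.O_6^-(3)$, $\Sigma_{176}$, or the Patterson graph, and in these cases $\alpha=1$.
\end{theorem}

The paper has the following structure.
Section \ref{Sec:Prelim} collects definitions and known results, and describes the seven graphs.
In Section \ref{Sec:frames}, we take $t=2$ and show that certain configurations around a maximal clique form a quotient of a Hamming graph whose fibers have minimum distance at least five.
Section \ref{Sec:order} uses this to show that only four orders of the local quadrangle are possible.
In Section \ref{Sec:main}, we recover the graphs from their local structure and prove Theorem \ref{thm:main} and Corollary \ref{cor:gamma}.
Section \ref{Sec:pg} contains the proof of Theorem \ref{thm:pg} and a discussion of what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
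\section{Preliminaries}\label{Sec:Prelim}

In this section, we fix notation and record the facts needed later.
Our general references are \cite{BCN,SRG,PT}.

\smallskip
All graphs are finite, undirected, and simple.
We write $x\sim y$ for adjacency and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$.
Put $\Gamma(x)=\Gamma_1(x)$ and $x^\perp=\{x\}\cup\Gamma(x)$.
The \emph{local graph} $\Delta(x)$ is the subgraph induced on $\Gamma(x)$.
For $y\in\Gamma_2(x)$, we write $\mu(x,y)$ for the $\mu$-graph of $x$ and $y$.
A $k$-regular graph on $v$ vertices is \emph{amply regular} with parameters $(v,k,a_1,c_2)$ if every edge lies in $a_1$ triangles and every $\mu$-graph has $c_2$ vertices.

\smallskip
A \emph{partial geometry} $\operatorname{pg}(s,q,\alpha)$ is a partial linear space with $s+1$ points on each line and $q+1$ lines on each point, in which a point off a line is collinear with exactly $\alpha$ points of that line.
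For $\alpha\leq s$, its point graph is strongly regular with valency $s(q+1)$ and nontrivial eigenvalues $s-\alpha$ and $-q-1$, and two noncollinear points have $\alpha(q+1)$ common neighbors.
A $\operatorname{pg}(s,q,1)$ is a \emph{generalized quadrangle} $\GQ(s,q)$.
It has $(s+1)(sq+1)$ points and $(q+1)(sq+1)$ lines.
The concurrency graph on its lines has second largest eigenvalue $q-1$, with multiplicity
\begin{equation}\label{eq:mult}
	\frac{sq(s+1)(q+1)}{s+q}.
\end{equation}
If $q\geq 2$, then $s\leq q^2$ by Higman's inequality; see \cite[Section 1.2]{PT}.

\smallskip
A graph is complete multipartite exactly when each vertex is adjacent to at least one end of each edge.
Applied to $\mu$-graphs, this gives the following lemma.

\begin{lemma}\label{lem:P}
Assume that all $\mu$-graphs of $\Gamma$ are complete multipartite.
Let $x\sim y$, and let $z$ be adjacent to neither $x$ nor $y$.
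Then any two distinct common neighbors of $x,y,z$ are adjacent.
\end{lemma}

\begin{lemma}[{\cite[Lemma 4, Theorem 8]{JMT}}]\label{lem:JMT}
Let $t,n\geq 2$, and let $\Gamma$ be a connected graph with diameter at least two whose $\mu$-graphs are all isomorphic to $K_{t\times n}$.
Let $\Delta$ be a local graph of $\Gamma$.
\begin{enumerate}[\normalfont(i)]
	\item Both $\Gamma$ and $\Delta$ are regular. The graph $\Delta$ has diameter two, its $\mu$-graphs are isomorphic to $K_{(t-1)\times n}$, and it is strongly regular if $t\geq 3$.
	\item If $\gamma(\Gamma)$ exists, then $\gamma(\Gamma)>0$, and $\gamma(\Delta)$ exists and equals $\gamma(\Gamma)-1$.
	\item If $\gamma(\Gamma)$ exists and $\gamma(\Gamma)\geq 2$, then $\gamma(\Gamma)=t$.
\end{enumerate}
\end{lemma}

For $t\geq 2$ and $n\geq 3$, we say that $\Gamma$ has \emph{type $(t,n)$} if it is connected with diameter at least two, satisfies Theorem \ref{thm:main}(i), and is not $K_{(t+1)\times n}$.

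\begin{lemma}\label{lem:local}
Let $\Gamma$ have type $(t,n)$, and let $\Delta$ be a local graph of $\Gamma$.
Then $\Delta$ is not complete multipartite, and $\gamma(\Delta)=t-1$.
If $t\geq 3$, then $\Delta$ has type $(t-1,n)$.
If $t=2$, then $\Gamma$ is locally $\GQ(s,n-1)$ for some $s\geq 2$.
\end{lemma}
\begin{proof}
If $\Delta$ is complete multipartite, then $\Delta\cong K_{t\times n}$ by Lemma \ref{lem:JMT}(i).
In that case $\Gamma$ has valency $tn$, so vertices at distance two have the same neighbors and $\Gamma\cong K_{(t+1)\times n}$, which is excluded.
Any three vertices of $\Delta=\Delta(x)$ have the common neighbor $x$, so \eqref{eq:star} gives $\gamma(\Delta)=t-1$.
The assertion for $t\geq 3$ follows.

Let $t=2$, and call the maximal cliques of $\Delta$ lines.
The $\mu$-graphs of $\Delta$ are cocliques, so each edge lies on a unique line, and a point off a line has at most one neighbor on it.
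It has exactly one since $\gamma(\Delta)=1$.
Two nonadjacent points have $n$ common neighbors, so each point lies on $n$ lines.
Adjacency is a bijection between any two disjoint lines.
Given two concurrent lines, take a point on neither of them; as $n\geq 3$, some line on this point is disjoint from both.
Hence all lines have the same size $s+1$.
We have $s\geq 2$ because $\Delta\not\cong K_{n,n}$, and $s$ does not depend on $x$ because $\Gamma$ is regular.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\Lambda$ be a connected strongly regular graph, not complete multipartite, whose $\mu$-graphs are isomorphic to $K_{t\times n}$ with $t\geq 1$ and $n\geq 2$.
An automorphism $g$ of $\Lambda$ that fixes every vertex of $x^\perp$ and one vertex of $\Lambda_2(x)$ is the identity.
\end{lemma}
\begin{proof}
Second subconstituents of primitive strongly regular graphs are connected \cite{GGHR}.
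So it suffices to show that if $g$ fixes $y\in\Lambda_2(x)$, then it fixes each neighbor $z$ of $y$ in $\Lambda_2(x)$.
Suppose $g(z)\neq z$.
Both $z$ and $g(z)$ are adjacent to all of $\mu(x,z)$, which is not a clique, so they are nonadjacent by Lemma \ref{lem:P}.
They are also both adjacent to $y$.
Thus they have more than $tn$ common neighbors, a contradiction.
\end{proof}

We now describe the graphs in Table \ref{table}.

\begin{example}[cf.\ \cite{BJK,SRG,JK07,JK11,JKT}]\label{ex:seven}
(i) The four graphs of diameter four in Table \ref{table} are tight, and their $\mu$-graphs and local graphs are as listed.
Tight graphs are $1$-homogeneous \cite[Theorem 11.7]{JKT}.
Consequently, the number of common neighbors in $\Gamma_{i-1}(x)$ of an edge in $\Gamma_i(x)$ depends only on $i$ \cite{JK00}.
For $i=2$ this number is $\gamma(\Gamma)=t$.
The second largest eigenvalues of the local graphs are $3,8,8,9$, in the order of the table.
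The graph $\Sigma_{117}$ is the local graph of $3.O_7(3)$.\\
(ii) The graph $\Sigma_{36}$ is the orthogonality graph on the nonsingular points of a $6$-dimensional elliptic quadratic space over $\mathbb{F}_2$.
The graph $\Sigma_{176}$ is the orthogonality graph on the nonisotropic points of a nondegenerate $5$-dimensional Hermitian space over $\mathbb{F}_4$.
They are vertex-transitive, and they are locally the symplectic quadrangles $W(2)$ and $W(3)$.
In each case a vertex stabilizer induces the full automorphism group of the local graph, namely $\operatorname{Sp}_4(2)$ or $\operatorname{P\Gamma U}_4(2)\cong\operatorname{PGSp}_4(3)$.
\end{example}

A connected graph is \emph{simply connected} if every closed walk can be contracted across triangles.

\begin{lemma}\label{lem:sc}
Each graph $\Gamma$ in Table \ref{table} is simply connected.
\end{lemma}
\begin{proof}
Fix a vertex $x$.
It suffices to check the following for each $i\geq 2$: (a) every edge in $\Gamma_i(x)$ has a common neighbor in $\Gamma_{i-1}(x)$; (b) for $z\in\Gamma_i(x)$, the graph $C(z)$ induced on $\Gamma(z)\cap\Gamma_{i-1}(x)$ is connected.
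Indeed, (a) and then (b) allow us to push a closed walk off the farthest set $\Gamma_i(x)$ that it meets, until it lies in $x^\perp$.

For $i=2$, both statements hold since $\gamma(\Gamma)=t$ and $K_{t\times n}$ is connected.
For $i=4$, the set $\Gamma_4(x)$ contains no edge and $C(z)=\Delta(z)$.
Let $i=3$.
As $\Delta(z)$ is connected, some vertex of $C(z)$ has a neighbor in $\Gamma(z)\cap\Gamma_3(x)$.
This gives (a) by Example \ref{ex:seven}(i).
For $y\in C(z)$, there are $tn\cdot(t-1)n$ paths of length two in $\Delta(y)$ from $z$ to $\mu(x,y)$.
Their middle vertices are the neighbors of $y$ in $C(z)$, and each occurs $t$ times.
So $C(z)$ is regular with valency $(t-1)n^2$, that is, $9,16,32,27$ in the four cases.
This exceeds the second largest eigenvalue of $\Delta(z)$, and (b) follows by interlacing.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The frames on a block}\label{Sec:frames}

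In this section and the next, $\Gamma$ has type $(2,n)$, and we put $q=n-1$.
We do not assume that $q$ is a prime power.
By Lemma \ref{lem:local}, $\Gamma$ is locally $\GQ(s,q)$ with $s,q\geq 2$.

\smallskip
We call the maximal cliques of $\Gamma$ \emph{blocks}, and we identify the blocks on $x$ with the lines of $\Delta(x)$.
A block has $s+2$ vertices, a triangle lies in exactly one block, and an edge lies in exactly $n$ blocks.
We use the following consequence of the quadrangle axiom throughout: \emph{a vertex outside a block has either no neighbors or exactly two neighbors in it}.

\begin{definition}
A set of blocks is \emph{in general position} if any two of them share exactly one vertex and no three share a vertex.
A \emph{frame} is a set of $s+3$ blocks in general position.
\end{definition}

\noindent
Note that each vertex of a member of a frame lies in exactly one other member.

\begin{lemma}\label{lem:frame}
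Any three blocks in general position lie in a unique frame.
\end{lemma}
\begin{proof}
Call the blocks $A,B,K_1$, and let $A\cap B=\{x\}$.
Write $A=\{x,a_1,\ldots,a_{s+1}\}$ and $B=\{x,b_1,\ldots,b_{s+1}\}$, where $a_i\sim b_j$ if and only if $i=j$.
We may assume $a_1,b_1\in K_1$.
For $i\neq j$, let $Y_{ij}=Y_{ji}$ be the set of common neighbors of $a_i,a_j,b_i,b_j$ other than $x$.
These sets avoid $A\cup B$, and hence they are pairwise disjoint.

\smallskip
\noindent
We claim that a block $N$ containing $a_i$ and $b_i$ but not $x$ consists of $a_i$, $b_i$, and one vertex of $Y_{ij}$ for each $j\neq i$.
The vertex $a_j$ lies outside $N$, so it has a second neighbor $z\in N\setminus\{a_i,b_i\}$.
The neighbors of $x$ in $N$ are $a_i$ and $b_i$, so $z\not\sim x$.
The complete bipartite graph $\mu(a_j,b_i)$ contains $z$ and the edge $xb_j$, so $z\sim b_j$.
Thus $z\in Y_{ij}$.
The $s$ choices of $j$ account for all of $N\setminus\{a_i,b_i\}$, and the claim follows.

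\smallskip
\noindent
For $j\geq 2$, let $y_j$ be the vertex of $K_1$ in $Y_{1j}$, and let $K_j$ be the block on the triangle $a_jb_jy_j$.
The claim applies to $K_j$ since $y_j\not\sim x$.
Let $j,l\geq 2$ be distinct, and let $w$ be the vertex of $K_l$ in $Y_{jl}$.
Both $w$ and $y_j$ are adjacent to $a_j$, $b_j$, and $y_l$, while $y_l$ is adjacent to neither $a_j$ nor $b_j$.
By Lemma \ref{lem:P} we have $w\sim y_j$, and therefore $w\in K_j$.
Together with the claim, this shows that $\{A,B,K_1,\ldots,K_{s+1}\}$ is a frame.

\smallskip
\noindent
In any frame containing $A,B,K_1$, the second member on $a_j$ $(j\geq 2)$ meets $B$ and $K_1$ in neighbors of $a_j$ other than $x$ and $a_1$.
It therefore contains $b_j$ and $y_j$, and equals $K_j$.
\end{proof}

Fix a block $K$, and let $\cF=\cF(K)$ be the set of frames containing $K$.
For $F\in\cF$ and $p\in K$, let $F_p$ be the member of $F$ on $p$ other than $K$.
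For distinct $p,p'\in K$, let $F_{pp'}$ be the common vertex of $F_p$ and $F_{p'}$.
It is the second neighbor of $p'$ in $F_p$, so it is determined by $F_p$.
It lies in the set
$$
	Y(p,p')=(\Gamma(p)\cap\Gamma(p'))\setminus K,
$$
which has size $sq$.
We write $F\equiv_p F'$ if $F_p=F'_p$, and call the classes of this equivalence relation \emph{$p$-classes}.
For $y\in Y(p,p')$, we call $\{F\in\cF\mid F_{pp'}=y\}$ a \emph{$\{p,p'\}$-cell}.

\begin{lemma}\label{lem:cells}
Let $p,p',p''$ be distinct vertices of $K$.
\begin{enumerate}[\normalfont(i)]
	\item The map $F\mapsto(F_p,F_{p'})$ is a bijection from $\cF$ to the set of pairs $(B,B')$ of intersecting blocks with $B\cap K=\{p\}$ and $B'\cap K=\{p'\}$.
	\item A $\{p,p'\}$-cell is a $q\times q$ grid whose rows are $p$-classes and whose columns are $p'$-classes. In particular, $|\cF|=sq^3$.
	\item A $p$-class and a $\{p',p''\}$-cell have at most one frame in common.
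\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $p'$ has only two neighbors in $B$, we have $|B\cap B'|=1$.
Apply Lemma \ref{lem:frame} to $K,B,B'$.\\
(ii) Let $y\in Y(p,p')$.
One block on the edge $py$ contains $p'$, and the other $q$ meet $K$ only in $p$.
The same holds with $p$ and $p'$ interchanged.
Now use (i).\\
(iii) The block $F_{p'}$ contains the triangle formed by $p'$, $F_{pp'}$, and $F_{p'p''}$.
So it is determined by $F_p$ and $F_{p'p''}$, and we use (i) again.
\end{proof}

For $p\in K$, let $\Lambda_p$ be the concurrency graph on the lines of $\Delta(p)$ disjoint from the line $K\setminus\{p\}$.
It is regular with valency $(s+1)(q-1)$.
By Lemma \ref{lem:cells}, the map $F\mapsto F_p$ sends $\cF$ onto the vertex set of $\Lambda_p$ and has the following property for each $p'\in K\setminus\{p\}$:
\begin{equation}\label{eq:step}
\parbox{0.85\textwidth}{as $F'$ runs over the other $q-1$ frames in the $p'$-class of $F$, the line $F'_p$ runs over the $q-1$ neighbors of $F_p$ in $\Lambda_p$ that pass through the point $F_{pp'}$.}
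\end{equation}

\begin{lemma}\label{lem:Lambda}
The graph $\Lambda_p$ is connected and has $q-1$ as an eigenvalue.
\end{lemma}
\begin{proof}
The valency of $\Lambda_p$ exceeds the second largest eigenvalue $q-1$ of the concurrency graph on all lines of $\Delta(p)$.
So $\Lambda_p$ is connected by interlacing.
As $s,q\geq 2$, we have $s(q+1)/(s+q)\geq 3/2$, so the multiplicity \eqref{eq:mult} exceeds $1+q(s+1)$.
Hence some nonzero eigenvector for $q-1$ vanishes on $K\setminus\{p\}$ and on the $q(s+1)$ other lines meeting it.
Its restriction is an eigenvector of $\Lambda_p$.
\end{proof}

Let $H=\{0,\ldots,q-1\}^K$, regarded as the Hamming graph $H(s+2,q)$.
A \emph{$p$-line} of $H$ is a set of $q$ words that differ only in coordinate $p$.
The group $\operatorname{Sym}(q)^K$ acts on $H$ coordinatewise.
The covering in the next proposition is built by a standard argument; cf.\ \cite{Tits}.

\begin{proposition}\label{prop:cover}
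There is a surjection $\pi:H\to\cF$ with the following properties.
\begin{enumerate}[\normalfont(i)]
	\item For each $p\in K$, it maps every $p$-line bijectively onto a $p$-class.
	\item The group $G=\{g\in\operatorname{Sym}(q)^K\mid \pi g=\pi\}$ acts regularly on each fiber of $\pi$. In particular, $|G|=q^{s-1}/s$.
	\item Distinct words in the same fiber differ in at least five coordinates.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $v\in H$, let $v^p$ be the word obtained by setting coordinate $p$ to $0$.
We define $\pi$ by induction on the weight so that $\pi(v)\equiv_p\pi(v^p)$ for all $p$.
Choose $\pi(0)$ arbitrarily, and map the $p$-line through $0$ bijectively onto the $p$-class of $\pi(0)$ for each $p$.
Now let $p,p'$ be distinct elements of the support of $v$.
We have $\pi(v^p)\equiv_{p'}\pi(v^{pp'})\equiv_p\pi(v^{p'})$.
By Lemma \ref{lem:cells}(ii), there is a unique frame $X(p,p')=X(p',p)$ in both the $p$-class of $\pi(v^p)$ and the $p'$-class of $\pi(v^{p'})$.
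If $p''$ is a third element of the support, then $X(p,p')$ and $X(p,p'')$ lie in the same $p$-class, and both lie in the $\{p',p''\}$-cell of $\pi(v^{p'p''})$.
They are equal by Lemma \ref{lem:cells}(iii).
Thus $X(p,p')$ does not depend on the pair, and we call it $\pi(v)$.

By construction, each $p$-line $\ell$ is mapped into a $p$-class.
If $0\notin\ell$, then some coordinate $p'\neq p$ is nonzero on $\ell$.
By induction, the frames $\pi(v^{p'})$ $(v\in\ell)$ are the $q$ members of a $p$-class, so they lie in distinct $p'$-classes.
Hence the frames $\pi(v)$ $(v\in\ell)$ are distinct.
This proves (i).
The image of $\pi$ is closed under all the relations $\equiv_p$, so it is all of $\cF$ by \eqref{eq:step} and Lemma \ref{lem:Lambda}.

\smallskip
\noindent
(ii) A $p$-class and a $p'$-class share at most one frame.
By induction on the distance, a map with property (i) is therefore determined by its values on the lines through any one word.
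Suppose $\pi(v)=\pi(v')$.
By (i), there is exactly one $g\in\operatorname{Sym}(q)^K$ such that $g(v)=v'$ and $\pi g$ agrees with $\pi$ on the lines through $v$.
Since $\pi g$ has property (i), we get $g\in G$.
Thus $|G|=q^{s+2}/(sq^3)$.

\smallskip
\noindent
(iii) Suppose that $\pi(v)=\pi(v')$ and that $v,v'$ differ in $d$ coordinates, where $1\leq d\leq 4$.
By (i), $d\geq 2$.
Let $p$ be one of these coordinates.
Pass from $v$ to $v'$ one coordinate at a time, and apply the map $w\mapsto\pi(w)_p$.
By \eqref{eq:step}, we obtain a closed walk of length $d-1$ in $\Lambda_p$.
The points in which consecutive lines meet are distinct, because they lie in different sets $Y(p,p')$.
Length one is impossible, length two gives two lines with two common points, and length three gives a triangle of lines.
None of these occurs in a generalized quadrangle.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
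\section{The order of the local quadrangle}\label{Sec:order}

In this section, we determine the possible pairs $(s,q)$ and the corresponding groups $G$.
We write $k=(s+1)(sq+1)$ for the valency of $\Gamma$.

\begin{lemma}\label{lem:s=q}
The integer $s$ divides a power of $q$, and $q$ divides $s$.
If $q\geq 4$, then $s=q$.
\end{lemma}
\begin{proof}
The first assertion follows from Proposition \ref{prop:cover}(ii).
Let $f$ be an eigenvector of $\Lambda_p$ for the eigenvalue $q-1$.
The function $v\mapsto f(\pi(v)_p)$ on $H$ is nonzero and constant on $p$-lines.
By \eqref{eq:step}, it is an eigenvector of $H(s+2,q)$ for the eigenvalue $2(q-1)$.
The eigenvalues of $H(s+2,q)$ have the form $(s+2)(q-1)-qi$ with $i$ an integer.
Hence $q$ divides $s(q-1)$, and so $q$ divides $s$.

\smallskip
\noindent
Let $q\geq 4$.
By Proposition \ref{prop:cover}(iii), $\pi$ is injective on the words of weight two.
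Therefore
\begin{equation}\label{eq:sphere}
	sq^3\geq\binom{s+2}{2}(q-1)^2>\frac{s(s+3)(q-1)^2}{2}.
\end{equation}
If $s\geq 3q$, then \eqref{eq:sphere} gives $q^3-3q^2-3q+3<0$, which is false.
So $s=q$ or $s=2q$.

\smallskip
\noindent
Let $a,a'$ be nonadjacent vertices of $\Delta(x)$.
Choose $y\neq x$ in the part of $\mu(a,a')$ containing $x$.
Then $\mu(x,y)$ is an induced $K_{n,n}$ in $\Delta(x)$ containing $a$ and $a'$.
It is the only one, since nonadjacent vertices of $\Delta(x)$ have just $n$ common neighbors there.
There are $ks^2q/2$ nonadjacent pairs in $\Delta(x)$, and $nq$ in each $K_{n,n}$.
Hence $n$ divides $ks^2$.
Suppose $s=2q$.
Then $ks^2\equiv-12\pmod n$.
Moreover, $q$ is even by the first assertion, so $n$ is odd.
This forces $n=3$, contrary to $q\geq 4$.
\end{proof}

\begin{lemma}\label{lem:square}
If $s=q$, then $q\leq 3$.
\end{lemma}
\begin{proof}
Suppose $s=q\geq 4$, and let $y\in\Gamma_2(x)$.
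The $n^2$ lines of $\Delta(y)$ through the edges of $\mu(x,y)$ are disjoint outside $\mu(x,y)$ by \eqref{eq:star}, so they cover $2n+n^2(q-1)=k$ points.
Thus every vertex of $\Delta(y)$ lies on such a line.
It follows that $\Gamma$ has diameter two and $\gamma(\Gamma)=2$.
The number of vertices of $\Gamma$ is
$$
	\nu=1+k+\frac{kq^3}{2n}=1+(q^2+1)\Big(n+\frac{q^3}{2}\Big).
$$

\noindent
We claim that $n$ is a power of $2$.
Let $L_2,L_3$ be the parts of $\mu(x,y)$.
The $\mu$-graph of two vertices of $L_2$ has $L_3$ as one part; call the other part $L_1$.
The $\mu$-graph of two vertices of $L_3$ is then $L_1\cup L_2$, so $Q=L_1\cup L_2\cup L_3$ induces $K_{3\times n}$.
By the first paragraph, a vertex with a neighbor in $Q$ lies in the block on some triangle of $Q$.
There are at most $3n+n^3(q-1)<2q^4<\nu$ such vertices.
So we may choose a vertex $z$ with no neighbor in $Q$.

\smallskip
\noindent
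Let $\cL\subseteq L_1\times L_2\times L_3$ be the set of triangles whose block contains a neighbor of $z$.
The $n$ blocks on an edge of $Q$ are the blocks on the $n$ triangles of $Q$ containing that edge.
The edge and $z$ have exactly two common neighbors, and these are adjacent.
Hence each edge of $Q$ lies in exactly one member of $\cL$.
For $u\in L_2$, we thus obtain a bijection $\tau_u:L_1\to L_3$ defined by $(a,u,\tau_u(a))\in\cL$.

\smallskip
\noindent
Let $u,u'\in L_2$ be distinct, and let $a\in L_1$.
Put $c=\tau_u(a)$, $c'=\tau_{u'}(a)$, and $a'=\tau_u^{-1}(c')$, so that $c\neq c'$ and $a\neq a'$.
Let $A$ and $B$ be the blocks on $auc$ and $a'uc'$.
The neighbors of $a$ in $B$ are $u$ and $c'$, and $c'\notin A$, so $A\cap B=\{u\}$.
The vertex $z$ has a neighbor $w$ in $A$ and two adjacent neighbors in $B$.
All three lie in $\mu(u,z)$, so $w$ is adjacent to one of the other two, say $w'$.
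Let $N$ be the block on $zww'$.
It does not contain $u$, and so $A,B,N$ are in general position.
In the frame that contains them, let $N_a$ and $N_c$ be the second members on $a$ and $c$.
They meet $B$ in $c'$ and $a'$, respectively.
Their common vertex $u''$ is adjacent to $a,a',c,c'$, so it lies in $L_2$.
Both $N_a$ and $N_c$ meet $N$ and miss $z$, so both contain neighbors of $z$.
Therefore $(a,u'',c')$ and $(a',u'',c)$ belong to $\cL$.
The first triple gives $u''=u'$, and the second gives $\tau_{u'}(a')=c$.
In other words, $\tau_u^{-1}\tau_{u'}$ interchanges $a$ and $a'$.

\smallskip
\noindent
Fix $u_0\in L_2$ and put $g_u=\tau_{u_0}^{-1}\tau_u$.
We have shown that $g_u^2=1$ and $(g_u^{-1}g_{u'})^2=1$ for all $u,u'\in L_2$.
So the permutations $g_u$ generate an elementary abelian $2$-group.
It is transitive on $L_1$, and the claim follows.

\smallskip
\noindent
Each vertex lies in $k$ blocks, so the block size $q+2$ divides $\nu k$.
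Modulo $q+2$, we have $k\equiv-5$ and $2\nu\equiv-48$.
Hence $q+2=n+1$ divides $240$.
It is odd, so it divides $15$.
This is impossible when $n\geq 5$ is a power of $2$.
\end{proof}

\begin{proposition}\label{prop:codes}
The pair $(s,q)$ is one of $(2,2)$, $(4,2)$, $(3,3)$, $(9,3)$.
Moreover, we may identify $H$ with $\mathbb{F}_q^{s+2}$ so that $G$ is the group of translations by a linear code $C$.
In the four cases, $C$ is respectively the zero code, the binary repetition code of length $6$, the ternary repetition code of length $5$, and the ternary Golay code.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:s=q} and \ref{lem:square}, we have $q\in\{2,3\}$ and $s$ is a power of $q$.
Higman's inequality leaves the four stated pairs.
The order of $G$ is $1$, $2$, $3$, or $3^6$, respectively.
So $G$ lies in the unique Sylow $q$-subgroup of $\operatorname{Sym}(q)^K$, which is the translation group of $\mathbb{F}_q^K$.
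Thus $G$ corresponds to a linear code $C$ whose nonzero words have weight at least five.
This identifies $C$ up to monomial equivalence for $(2,2)$ and $(3,3)$.
It does so for $(9,3)$ as well, since every ternary $[11,6,5]$ code is equivalent to the Golay code \cite{Pless}.

For $(4,2)$ we must exclude a codeword $c$ of weight five.
Take $p,p'$ in its support.
For $F\in\cF$, let $e(F)$ be the line of $\Delta(p)$ through $p'$ and $F_{pp'}$.
There are two possibilities for $e(F)$, and it is constant on $p$-classes and $p'$-classes.
Let $F\neq F'$ lie in one $p''$-class, where $p''\neq p,p'$.
By \eqref{eq:step}, $F_p$ and $F'_p$ are distinct lines through a point not collinear with $p'$, so they meet different lines through $p'$.
Thus $e(F)\neq e(F')$.
Along a shortest path from $0$ to $c$, the value of $e\circ\pi$ therefore changes exactly three times.
This contradicts $\pi(0)=\pi(c)$.
\end{proof}

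%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{Sec:main}

In this section, we prove Theorem \ref{thm:main}.
We first show that the frames on a block determine the local graphs at its vertices.
We then continue local isomorphisms along paths, as is usual in covering arguments.

\smallskip
Let $\Gamma$ and $\Gamma'$ have type $(t,n)$, with local graphs $\Delta(x)$ and $\Delta'(x')$.
A \emph{chart} at a vertex $x$ of $\Gamma$ is an isomorphism $\varphi_x$ from the graph induced on $x^\perp$ onto the graph induced on $(x')^\perp$, where $x'=\varphi_x(x)$ is a vertex of $\Gamma'$.
Charts at two adjacent vertices are \emph{compatible} if they agree wherever both are defined.

\smallskip
Let $t=2$, and let $K,K'$ be blocks of $\Gamma,\Gamma'$.
An \emph{isomorphism} from $\cF(K)$ to $\cF(K')$ is a pair of bijections $\sigma:K\to K'$ and $\Phi:\cF(K)\to\cF(K')$ such that $\Phi$ maps $p$-classes onto $\sigma(p)$-classes for all $p\in K$.

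\begin{lemma}\label{lem:block}
Let $t=2$, and let $K$ be a block of $\Gamma$.
\begin{enumerate}[\normalfont(i)]
	\item An isomorphism $(\sigma,\Phi)$ from $\cF(K)$ to $\cF(K')$ yields pairwise compatible charts $\varphi_p$ $(p\in K)$ that extend $\sigma$ and satisfy $\varphi_p(F_{pp'})=\Phi(F)_{\sigma(p)\sigma(p')}$.
	\item Compatible charts at two vertices of $K$ belong to a family of pairwise compatible charts at all vertices of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $\{p,p'\}$-cells are the classes of the equivalence relation generated by $\equiv_p$ and $\equiv_{p'}$.
So $\Phi$ maps cells to cells and induces bijections $Y(p,p')\to Y(\sigma(p),\sigma(p'))$.
These and $\sigma$ form one map, and we let $\varphi_p$ be its restriction to
$$
	p^\perp=K\cup\bigcup_{p'\in K\setminus\{p\}}Y(p,p').
$$
It remains to express adjacency in $p^\perp\setminus K$ in terms of cells.
For $p'\neq p''$, two vertices $y\in Y(p,p')$ and $z\in Y(p,p'')$ are adjacent exactly when they lie on a common line $F_p$, that is, when their cells meet.
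Now let $y,z\in Y(p,p')$ be distinct.
If they are adjacent, then their common neighbors in $\Delta(p)$ all lie on a line through $p'$.
If they are not, then they have a common neighbor in $\Delta(p)$ that is neither equal nor adjacent to $p'$.
So $y\not\sim z$ exactly when they have a common neighbor in some $Y(p,p'')$ with $p''\neq p'$.
Hence $\varphi_p$ is a chart.

\smallskip
\noindent
(ii) Let $\varphi_x,\varphi_y$ be the given charts.
They restrict to the same bijection $\sigma$ from $K$ onto a block $K'$.
By Lemma \ref{lem:cells}(i), there is a bijection $\Phi:\cF(K)\to\cF(K')$ with
$$
	\Phi(F)_{\sigma(x)}=\varphi_x(F_x),\qquad \Phi(F)_{\sigma(y)}=\varphi_y(F_y).
$$
It respects $x$-classes and $y$-classes.
Since $F_{xp}$ is the second neighbor of $p$ in $F_x$, we have $\Phi(F)_{\sigma(x)\sigma(p)}=\varphi_x(F_{xp})$, and likewise for $y$.
For $p\neq x,y$, the block $F_p$ and the pair $(F_{xp},F_{yp})$ determine each other.
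So $\Phi$ respects $p$-classes too.
The family given by (i) contains $\varphi_x$ and $\varphi_y$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $\Gamma$ be a graph in Table \ref{table}, and let $\Gamma'$ have the same type $(t,n)$.
Then any two compatible charts extend to an isomorphism $\Gamma\to\Gamma'$.
\end{proposition}
\begin{proof}
We use induction on $t$.
Applying Lemma \ref{lem:rigid} to $\Delta(w)$, we find that for $w\sim x$:
\begin{equation}\label{eq:U}
\parbox{0.85\textwidth}{two charts at $w$ that are compatible with a given chart at $x$ and agree at one vertex outside $x^\perp$ are equal.}
\end{equation}

\noindent
\textbf{Step 1.} \emph{If $xyw$ is a triangle and $\varphi_x,\varphi_y$ are compatible, then exactly one chart at $w$ is compatible with both.}

\noindent
Uniqueness follows from \eqref{eq:U}, since $y$ has a neighbor in $\Delta(w)$ outside $x^\perp$.
For $t=2$, existence follows from Lemma \ref{lem:block}(ii).
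For $t\geq 3$, the graph $\Delta(w)$ is in Table \ref{table}, and $\varphi_x,\varphi_y$ restrict to compatible charts from $\Delta(w)$ to $\Delta'(\varphi_x(w))$.
These extend to an isomorphism by induction, and this gives the required chart.

\smallskip
\noindent
A \emph{germ} at $x$ is a family of charts $\varphi_a$ $(a\in x^\perp)$ in which the charts at adjacent vertices are compatible.

\smallskip
\noindent
\textbf{Step 2.} \emph{Two compatible charts $\varphi_x,\varphi_y$ lie in exactly one germ at $x$.}

\noindent
By Step 1, a chart at a vertex of $\Delta(x)$ that is compatible with $\varphi_x$ can be continued uniquely along any walk in $\Delta(x)$, staying compatible with $\varphi_x$.
We must show that continuation along a closed walk returns the initial chart.
Since $\Delta(x)$ has diameter two, it suffices to treat induced cycles of length at most five.
As $\gamma(\Delta(x))\geq 1$, an induced pentagon splits into a triangle and two closed walks of length four.
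So only triangles and induced quadrangles remain.

Let $aba'b'$ be an induced quadrangle.
Choose $z\neq x$ in the part of $\mu(a,a')$ containing $x$.
Then $z\notin x^\perp$, and $z$ is adjacent to all four vertices.
The image of $z$ does not change during the continuation, so \eqref{eq:U} applies.

Let $abc$ be a triangle, and let $\varphi_b,\varphi_c$ be compatible with $\varphi_x$ and $\varphi_a$.
We show that $\varphi_b$ and $\varphi_c$ are compatible.
For $t=2$, apply Lemma \ref{lem:block}(ii) to the block containing $x,a,b,c$, and use the uniqueness in Step 1.
For $t\geq 3$, let $\Lambda$ be the graph induced on $\Gamma(b)\cap\Gamma(c)$.
Then $\varphi_c^{-1}\varphi_b$ induces an automorphism of $\Lambda$ that fixes $x$, $a$, and all their neighbors.
It is the identity by Lemmas \ref{lem:local} and \ref{lem:rigid}.

\smallskip
\noindent
\textbf{Step 3.} \emph{The given charts extend to a map $\varphi:\Gamma\to\Gamma'$ whose restriction to each $x^\perp$ is a chart.}

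\noindent
For an edge $xy$, match a germ at $x$ with the germ at $y$ that has the same charts at $x$ and $y$.
By Step 2, this continues germs uniquely along walks in $\Gamma$.
By Step 1, continuation around a triangle preserves the charts at its three vertices, so it returns the initial germ.
By Lemma \ref{lem:sc}, the same holds for every closed walk.
We obtain a chart $\varphi_x$ at every vertex $x$, with the charts at adjacent vertices compatible.
Put $\varphi(x)=\varphi_x(x)$.

\smallskip
\noindent
\textbf{Step 4.} \emph{The map $\varphi$ is an isomorphism.}

\noindent
It is surjective since $\Gamma'$ is connected, so it suffices to prove injectivity.
By Step 3, $\varphi$ sends pairs at distance one or two to pairs at the same distance.
So distinct vertices $u,v$ with $\varphi(u)=\varphi(v)$ are at distance at least four, and hence exactly four.
Let $w$ be at distance two from both.
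Then $\varphi_w$ maps the disjoint sets $\mu(w,u)$ and $\mu(w,v)$ injectively into $\mu(\varphi(w),\varphi(u))$.
All three sets have size $tn$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (ii) $\Rightarrow$ (i) follows from Example \ref{ex:seven} and Lemma \ref{lem:local}.
For the converse, let $\Gamma'$ have type $(t,n)$.
By Proposition \ref{prop:extend}, it suffices to find a graph $\Gamma$ of the same type in Table \ref{table} and two compatible charts from $\Gamma$ to $\Gamma'$.

\smallskip
\noindent
\textbf{Case $t=2$:}
By Proposition \ref{prop:codes}, some graph $\Gamma$ in the table has the same pair $(s,q)$ as $\Gamma'$.
Choose blocks $K$ and $K'$ in the two graphs.
By Propositions \ref{prop:cover} and \ref{prop:codes}, both $\cF(K)$ and $\cF(K')$ can be identified with $\mathbb{F}_q^{s+2}/C$, the classes being the images of the coordinate lines.
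So they are isomorphic, and Lemma \ref{lem:block}(i) provides the charts.

\smallskip
\noindent
\textbf{Case $t=3$:}
The local graphs of $\Gamma'$ have type $(2,n)$ and diameter two.
By the previous case, either $n=3$ and they are all $\Sigma_{36}$, or $n=4$ and they are all $\Sigma_{176}$.
Let $\Gamma$ be $\Sigma_{117}$ or Meixner2 accordingly.
Take any chart $\varphi_x$ and any $y\sim x$, and put $x'=\varphi_x(x)$, $y'=\varphi_x(y)$.
Then $\varphi_x$ induces an isomorphism from the local graph of $\Delta(y)$ at $x$ to that of $\Delta'(y')$ at $x'$.
By Example \ref{ex:seven}(ii), it extends to an isomorphism $\Delta(y)\to\Delta'(y')$ sending $x$ to $x'$.
This gives a chart at $y$ compatible with $\varphi_x$.

\smallskip
\noindent
\textbf{Case $t=4$:}
By the previous case, $n=3$ and $\Gamma'$ is locally $\Sigma_{117}$.
The chart $\varphi_x$ in that case was arbitrary, so every chart from $\Sigma_{117}$ to itself extends to an automorphism.
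We may therefore repeat the argument with $\Gamma=3.O_7(3)$.

\smallskip
\noindent
\textbf{Case $t\geq 5$:}
An iterated local graph of $\Gamma'$ has type $(4,n)$ and diameter two.
This contradicts the previous case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gamma}]
If $t\geq 3$, then Lemma \ref{lem:JMT}(ii), applied to $\Gamma$ and to a local graph, gives $\gamma(\Gamma)\geq 2$.
If $\gamma(\Gamma)\geq 2$, then \eqref{eq:star} holds by Lemma \ref{lem:JMT}(iii).
A graph for which $\gamma(\Gamma)$ exists is not complete multipartite.
Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The Patterson graph is the only graph in Table \ref{table} that is neither strongly regular nor antipodal.
For this graph, the perfectness of the Golay code says that $\pi$ maps each ball of radius two in $H(11,3)$ bijectively onto the $243$ frames on a block.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
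\section{Proof of Theorem \ref{thm:pg}}\label{Sec:pg}

In this section, we deduce Theorem \ref{thm:pg} from Theorem \ref{thm:main}.
We need a spectral criterion for \eqref{eq:star} and a known fact about cliques.

\begin{lemma}\label{lem:spectral}
Let $t,n\geq 2$.
Assume that every $\mu$-graph of $\Gamma$ is isomorphic to $K_{t\times n}$ and that every local graph has smallest eigenvalue at least $-n$.
Then \eqref{eq:star} holds.
\end{lemma}
\begin{proof}
Let $x\sim y$, and let $z$ be at distance two from both.
Let $A$ be the adjacency matrix of $\Delta(y)$, and let $w$ be the difference of the characteristic vectors of two parts of $\mu(y,z)$.
Then $w^\top(A+nI)w=0$.
Since $A+nI$ is positive semidefinite, $(A+nI)w=0$.
Hence $x$ has equally many neighbors in each part of $\mu(y,z)$.
This number is at most one by Lemma \ref{lem:P}.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.3]{KLLLLT}}]\label{lem:clique}
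Let $\Gamma$ be amply regular and locally strongly regular with parameters $(k,a_1,\lambda,\mu)$ and smallest eigenvalue $-m$.
If $\ell$ is a clique of size $1+a_1/m$ in $\Delta(x)$, then each vertex of $\Gamma_2(x)$ has $0$ or $1+\mu/m$ neighbors in $\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:pg}]
Let $M=\mu(x,y)$, viewed as a set of points of the partial geometry on $\Delta(x)$.
By Lemma \ref{lem:clique}, every line meets $M$ in $0$ or $\alpha+1$ points.
So exactly $c_2m/(\alpha+1)$ lines meet $M$.
Fix $u\in M$.
It has $m\alpha$ neighbors in $M$, and each of them lies on $m-1$ lines missing $u$.
A line missing $u$ contains at most $\alpha$ of these neighbors.
Hence at least $m+m(m-1)=m^2$ lines meet $M$, and $c_2\geq m(\alpha+1)$.

\smallskip
\noindent
Suppose that equality holds.
Then, on each line that meets $M$ and misses $u$, all but one of the points of $M$ are adjacent to $u$.
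So $u$ is adjacent to an end of every edge of $M$, and $M$ is complete multipartite.
It has $m(\alpha+1)$ vertices and valency $m\alpha$, so $M\cong K_{(\alpha+1)\times m}$.
Since $\alpha<s$, the local graphs are not complete multipartite.
By Lemma \ref{lem:spectral} and Theorem \ref{thm:main}, $\Gamma$ is in Table \ref{table} with $(t,n)=(\alpha+1,m)$.

\smallskip
\noindent
If $t\geq 3$, then the local graph is $\Sigma_{36}$, $\Sigma_{176}$, or $\Sigma_{117}$, and a line has $1+a_1/m=6$, $11$, or $13$ points, respectively.
But these graphs are locally $\GQ(2,2)$, $\GQ(3,3)$, and $\Sigma_{36}$, so their cliques have at most $4$, $5$, and $5$ vertices.
Therefore $t=2$ and $\alpha=1$.
Conversely, the four graphs with $t=2$ are locally $\GQ(s,n-1)$ and have $c_2=2n$.
\end{proof}

We close with a summary and an open problem.
For $t\geq 2$ and $n\geq 3$, we have classified the graphs with $\mu$-graphs $K_{t\times n}$ that satisfy \eqref{eq:star}.
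Apart from the complete multipartite graphs, there are seven.
Each of them turns out to be distance-regular with $n\leq 4$, and is either strongly regular or tight with diameter four.
Condition \eqref{eq:star} holds if $\gamma(\Gamma)\geq 2$, and also if the local graphs have smallest eigenvalue $-n$.
We have not been able to remove it, but we expect it to be unnecessary.

\begin{conjecture}\label{conj}
Let $t\geq 2$ and $n\geq 3$.
Every connected graph whose $\mu$-graphs are all isomorphic to $K_{t\times n}$ satisfies \eqref{eq:star}.
\end{conjecture}

\begin{remark}
For graphs in which $\gamma(\Gamma)$ exists, Lemma \ref{lem:JMT} reduces Conjecture \ref{conj} to excluding the single case $t=2$, $\gamma(\Gamma)=1$.
The local graphs are then not generalized quadrangles, and the frames of Section \ref{Sec:frames} are not available.
\end{remark}

\end{document}
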